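\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rivera and Zeinalian that extends Adams' cobar theorem to spaces with arbitrary fundamental group. For every pointed space $(X,b)$ and every commutative ring, we construct a natural map of differential graded algebras from the cobar construction on the normalized singular chains with vertices at $b$ to the singular chains on the Moore loop space, and we show that it is a natural chain homotopy equivalence. The method of acyclic models reduces the statement to spaces homotopy equivalent to a wedge of circles, and for these a cone formula contracts the cobar construction onto the group algebra. The argument uses no spectral sequences, no model categories, and no case of Adams' theorem.
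\end{abstract}

\title[Acyclic models, cobar construction, based loop space]{Acyclic models, the cobar construction, and the based loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Adams introduced the cobar construction in \cite{Ada56} in order to compute the loop space homology of a simply connected space from its chains. Rivera and Zeinalian \cite[Corollary 9.2]{RZ18} removed the hypothesis on the fundamental group. Let $(X,b)$ be a pointed path connected space, $k$ a commutative ring, and $Q_{\Delta}(\Sing(X,b))$ the differential graded (dg) coalgebra of normalized singular chains with all vertices at $b$. Their theorem says that its cobar construction $\Omega Q_{\Delta}(\Sing(X,b))$ is weakly equivalent, as a dg algebra, to the singular chains $S_*(\Omega^M_bX;k)$ on the monoid of Moore loops.

In this article we prove that theorem in the way one proves the Eilenberg--Zilber theorem. We obtain a natural map of dg algebras
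\[
\theta: \Omega Q_{\Delta}(\Sing(X,b)) \to S_*(\Omega^M_bX;k)
\]
which has a natural chain homotopy inverse. The idea is that a word in the cobar construction is a pointed map into $X$ from a wedge of simplices whose vertices have all been identified, and a singular simplex of loops is a pointed map into $X$ from a suspended simplex. All these domains are wedges of circles up to homotopy, so it should be enough to compare the two sides on such spaces. Two points need attention.

1) The cobar construction must be computed on the \emph{whole singular complex} of such a space, with no edges formally inverted. We do this by coning off simplices in the universal cover. This is Proposition \ref{cone}, the one real computation of the paper.

2) A simplex of Moore loops has no fixed domain, because the lengths of the loops vary. But Moore loops are needed only to make $\theta$ multiplicative. To prove that $\theta$ is an equivalence we may forget the products and rescale all loops to unit length.

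Several proofs of the theorem are known. The original one \cite{RZ18} passes through cubical sets with connections and the Quillen equivalence between simplicial sets and simplicial categories. Rivera \cite{Riv22} dispenses with the connections but keeps the Quillen equivalence. Rivera and Saneblidze \cite{RS19} build a combinatorial model of the path fibration. Chuang, Holstein and Lazarev \cite{CHL21} use derived localization and bar-cobar duality. The most elementary earlier proof we know is that of Rivera and Wang \cite{RW25}. They lift necklaces of simplices to the universal cover of $X$, using a many-object cobar construction, and then appeal to Adams' spectral sequence proof of the simply connected case. Here the simply connected case is not an input, and the only covering spaces are those of wedges of circles, up to homotopy. Our other inputs are the Eilenberg--Zilber product and textbook facts on CW complexes and homotopy groups.

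The method of acyclic models is due to Eilenberg and Mac Lane \cite{EM53}, and its use to produce a natural twisting cochain with values in chains on the loop space is due to Brown \cite{Bro59}. Proposition \ref{map} is a normalized form of Brown's construction. The work closest to ours in method is that of Hess and Tonks \cite{HT10}. They compare an \emph{extended} cobar construction, in which edges are inverted, with chains on the Kan loop group. They first construct an explicit retraction of Szczarba's map, and then obtain a homotopy by acyclic models. Their models are wedges of simplices with identified vertices, on which they use a cone contraction of Morace and Prout\'e \cite{MP94}. We use the topological versions of these models. What we have not found in the literature is the observation that the ordinary cobar construction on singular chains can be contracted directly on the models, and that this proves the whole theorem.

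Section 2 fixes notation. Section 3 sets up the models, Section 4 computes both sides on a model, and Section 5 constructs $\theta$ and proves the theorem. The results of \cite{RZ18} on rigidification and the dg nerve are neither used nor reproved.

\section{Preliminaries}

Fix a commutative unital ring $k$, and write $k[E]$ for the free module on a set $E$. Let $Top_*$ be the category of all pointed topological spaces. The word \emph{natural} always refers to this category. Chain complexes are non-negatively graded. For a simplicial set $S$, let $Q_{\Delta}(S)$ be its normalized chain complex over $k$ with the Alexander--Whitney coproduct, and for a space $Z$ put $S_*(Z;k)=Q_{\Delta}(\Sing(Z))$. If $\sigma$ is a simplex, $\sigma_{i,j}$ denotes its face spanned by the vertices $i,i+1,\dots,j$.

Let $(X,b)$ be a pointed space and $\pi=\pi_1(X,b)$. We regard $k[\pi]$ as a dg algebra concentrated in degree $0$. Loops are multiplied in the order in which they are traversed. (Reversing loops identifies this convention with the opposite one.)

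Let $\Sing(X,b)$ be the simplicial set of singular simplices that send every vertex to $b$, and let $Q_n=Q_n(X)$ be the degree $n$ part of $Q_{\Delta}(\Sing(X,b))$. The \emph{cobar construction}
\[
A(X):=\Omega Q_{\Delta}(\Sing(X,b))
\]
is the tensor algebra on $\bigoplus_{n\geq 1}sQ_n$, where $sQ_n$ is a copy of $Q_n$ placed in degree $n-1$. Write $\langle\sigma\rangle\in sQ_n$ for the class of an $n$-simplex $\sigma$. The differential is the derivation $D$ that vanishes on $sQ_1$ and is given for $n\geq2$ by
\[
D\langle\sigma\rangle=-\sum_{i=0}^{n}(-1)^i\langle d_i\sigma\rangle+\sum_{i=1}^{n-1}(-1)^i\langle\sigma_{0,i}\rangle\langle\sigma_{i,n}\rangle .
\]
We make the usual change of generators: $[\sigma]=1+\langle\sigma\rangle$ if $n=1$, and $[\sigma]=\langle\sigma\rangle$ if $n\geq 2$. Then $A(X)$ is the free algebra on the elements $[\sigma]$ with $\sigma$ non-degenerate of positive dimension. For degenerate $\sigma$ we have $[\sigma]=1$ if $n=1$ and $[\sigma]=0$ if $n\geq 2$. The substitution absorbs the two outer faces into the products with $i=1$ and $i=n-1$. Thus for every $n$-simplex $\sigma$ with $n\geq1$, degenerate or not,
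\begin{equation}\label{D}
D[\sigma]=\sum_{i=1}^{n-1}(-1)^i\big([\sigma_{0,i}][\sigma_{i,n}]-[d_i\sigma]\big).
\end{equation}
Let $\varepsilon_A:A(X)\to k[\pi]$ be the algebra map that sends $[\sigma]$ to the homotopy class of $\sigma$ if $n=1$, and to $0$ if $n\geq 2$. For a $2$-simplex, \eqref{D} reads $D[\sigma]=[d_1\sigma]-[\sigma_{0,1}][\sigma_{1,2}]$. Hence $\varepsilon_AD=0$.

The \emph{Moore loop space} $\Omega^M_bX$ consists of the pairs $(\gamma,r)$, where $r\geq0$ and $\gamma:[0,\infty)\to X$ satisfies $\gamma(t)=b$ for $t=0$ and for $t\geq r$. It is a topological monoid under concatenation, so the Eilenberg--Zilber product makes
\[
R(X):=S_*(\Omega^M_bX;k)
\]
a dg algebra. Sending a loop to its homotopy class defines a map of dg algebras $\varepsilon_R:R(X)\to k[\pi]$.

Finally, let $\Omega_bX$ be the space of loops parametrized by $I=[0,1]$, and put
\[
U(X):=S_*(\Omega_bX;k).
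\]
Extending a loop constantly gives an inclusion $\Omega_bX\to\Omega^M_bX$, $\gamma\mapsto(\gamma,1)$. It has the natural homotopy inverse $\rho(\gamma,r)(t)=\gamma((r+1)t)$. Indeed, on $\Omega_bX$ the composite is a reparametrization. On $\Omega^M_bX$ we reach the composite from the identity by first increasing $r$ to $r+1$ and then rescaling the length to $1$. So $\rho_*:R\to U$ is a natural chain homotopy equivalence.

\section{Models and projective functors}

\begin{definition}
A \emph{model} is a CW complex, based at a vertex, that is pointed homotopy equivalent to a finite (possibly empty) wedge of circles.
\end{definition}

A wedge of two models is a model. The main examples are
\[
W_n=|\Delta^n|/\{\text{vertices}\},\qquad \Sigma_n=(|\Delta^n|\times I)/(|\Delta^n|\times\partial I).
\]
The simplex $|\Delta^n|$ strongly deformation retracts onto the union of its edges $[i-1,i]$, so $W_n$ deformation retracts onto a wedge of $n$ circles. Contracting $|\Delta^n|$ to a vertex deformation retracts $\Sigma_n$ onto a circle.

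\begin{definition}
For a model $Y$, let $P_Y$ be the functor $X\mapsto k[Top_*(Y,X)]$. A functor from $Top_*$ to $k$-modules is \emph{projective} if it is a natural retract of a direct sum of functors $P_Y$.
\end{definition}

Direct sums of projective functors are projective. So are finite tensor products, because $P_Y\otimes P_{Y'}\cong P_{Y\vee Y'}$ and the constant functor $k$ is represented by a point.

\begin{lemma}\label{proj}
The functors $Q_n$, $A_n$ and $U_n$ are projective for all $n\geq0$.
\end{lemma}
\begin{proof}
We recall why $Q_{\Delta}(S)_n$ is a retract of $k[S_n]$, naturally in the simplicial set $S$. The operator
\[
\nu=(1-s_0d_1)(1-s_1d_2)\cdots(1-s_{n-1}d_n)
\]
on $k[S_n]$ is the identity modulo degenerate simplices. It kills the image of each $s_j$: the factor $1-s_id_{i+1}$ preserves that image if $i>j$, since $s_id_{i+1}s_j=s_js_{i-1}d_i$, and kills it if $i=j$. So $\nu$ induces a section of $k[S_n]\to Q_{\Delta}(S)_n$.

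Now $\Sing(X,b)_n=Top_*(W_n,X)$, and $\Sing(\Omega_bX)_n=Top_*(\Sigma_n,X)$ by the exponential law. Hence $Q_n$ and $U_n$ are retracts of $P_{W_n}$ and $P_{\Sigma_n}$. Lastly, $A_n$ is a direct sum of functors $Q_{n_1}\otimes\dots\otimes Q_{n_r}$.
\end{proof}

The next lemma is the classical method of acyclic models \cite{EM53}. We include its proof.

\begin{lemma}\label{am}
\leavevmode
\begin{enumerate}
\item Let $f:F\to G$ and $q:G'\to G$ be natural maps of module-valued functors, with $F$ projective. If the image of $f$ lies in the image of $q$ on every model, then $f=qf'$ for some natural $f':F\to G'$.
\item Let $f:F\to G$ be a natural chain map between functors to chain complexes that are projective in each degree. If $f$ is a quasi-isomorphism on every model, then $f$ is a natural chain homotopy equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $F=P_Y$, choose $y\in G'(Y)$ with $q(y)=f(\id_Y)$, and set $f'(u)=G'(u)(y)$ for $u:Y\to X$. For a direct sum, do this on each summand. If $F$ is a retract of such a sum $P$, lift the composite $P\to F\to G$ and restrict the lift to $F$.

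(2) The mapping cone $(E,d)$ of $f$ is projective in each degree and acyclic on models. We construct natural maps $h_n:E_n\to E_{n+1}$ with $dh_n+h_{n-1}d=\id$, starting from $h_{-1}=0$. By induction $\id-h_{n-1}d$ takes values in cycles. On models these are boundaries, so (1) provides $h_n$. The components of this contraction of $E$ are a natural homotopy inverse of $f$ and the two natural homotopies.
\end{proof}

\section{The cobar construction on a model}

In this section $(Y,b)$ is a model and $\pi=\pi_1(Y,b)$. Its universal cover $p:\widetilde Y\to Y$ is a CW complex homotopy equivalent to a tree, and so is contractible.

\begin{lemma}\label{loops}
The map $\varepsilon_R:R(Y)\to k[\pi]$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The path components of $\Omega^M_bY$ are indexed by $\pi$ and are homotopy equivalent to one another. Their homotopy groups are $\pi_{i+1}(Y)=0$ for $i\geq1$. So each component has the homology of a point.
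\end{proof}

\begin{proposition}\label{cone}
The map $\varepsilon=\varepsilon_A:A(Y)\to k[\pi]$ is a chain homotopy equivalence.
\end{proposition}
\begin{proof}
\emph{Cones.} Choose a vertex $\tilde b$ over $b$ and a contraction $H:\widetilde Y\times I\to\widetilde Y$ with $H(y,0)=\tilde b$, $H(y,1)=y$ and $H(\tilde b,t)=\tilde b$. Let $g\in\pi$ and $\sigma\in\Sing(Y,b)_n$, $n\geq 0$. Lift a loop in the class $g$ to a path starting at $\tilde b$, and let $\tilde\sigma$ be the lift of $\sigma$ whose initial vertex is the end of that path. Define $c_g\sigma\in\Sing(Y,b)_{n+1}$ in barycentric coordinates by
\[
(c_g\sigma)(1-t,tx_0,\dots,tx_n)=pH\big(\tilde\sigma(x_0,\dots,x_n),t\big).
\]
The edge $c_gb$ represents $g$, and $c_1b$ is degenerate. So the linear map $\iota:k[\pi]\to A(Y)_0$ defined by $\iota(g)=[c_gb]$ satisfies
\[
\varepsilon\iota=\id,\qquad \iota(1)=1 .
\]
For $n\geq1$, let $e\in\pi$ be the class of the edge $\sigma_{0,1}$. The definition gives
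\begin{equation}\label{faces}
\begin{aligned}
(c_g\sigma)_{0,j+1}&=c_g(\sigma_{0,j}), &\quad (c_g\sigma)_{j+1,n+1}&=\sigma_{j,n} &\quad&(0\leq j\leq n),\\
d_1c_g\sigma&=c_{ge}d_0\sigma, & d_{j+1}c_g\sigma&=c_gd_j\sigma &&(1\leq j\leq n).
\end{aligned}
\end{equation}
The subscript $ge$ appears because $d_0\tilde\sigma$ starts at the end of the first edge of $\tilde\sigma$. We also have $c_gs_j=s_{j+1}c_g$, so $c_g$ preserves degenerate simplices.

\emph{The homotopy.} Define linear maps $h_g:A(Y)\to A(Y)$ of degree $+1$, depending linearly on $g\in k[\pi]$, by recursion on the length of words in the free generators. For $g\in\pi$ and $\sigma$ non-degenerate, set
\[
h_g(1)=0,\qquad h_g([\sigma]w)=[c_g\sigma]\,w+h_{g\varepsilon[\sigma]}(w).
\]
Induction on the length of $a$ shows that
\begin{equation}\label{rule}
h_g(aa')=h_g(a)\,a'+h_{g\varepsilon(a)}(a').
\end{equation}
The formula $h_g[\sigma]=[c_g\sigma]$ holds for degenerate $\sigma$ too, since then both sides vanish. We claim that for all $g\in k[\pi]$ and $a\in A(Y)$,
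\begin{equation}\label{key}
(Dh_g+h_gD)(a)=\iota\big(g\varepsilon(a)\big)-\iota(g)\,a .
\end{equation}
Taking $g=1$ gives $Dh_1+h_1D=\iota\varepsilon-\id$, which proves the proposition.

\emph{Proof of \eqref{key}.} Both sides vanish at $a=1$, and both obey the product rule \eqref{rule}. For the right side this is immediate. For the left side, expand by \eqref{rule} and the Leibniz rule: the two terms $\pm h_g(a)Da'$ cancel, $\varepsilon(Da)=0$, and $\varepsilon(a)=0$ unless $a$ has degree $0$. So it is enough to treat $g\in\pi$ and $a=[\sigma]$, where $\sigma$ has dimension $n\geq1$. Put
\[
T=\sum_{j=1}^{n-1}(-1)^j\big([c_g(\sigma_{0,j})][\sigma_{j,n}]-[c_gd_j\sigma]\big).
\]
Apply \eqref{D} to $c_g\sigma$, separate the term $i=1$, and use \eqref{faces}. This gives
\[
Dh_g[\sigma]=[c_{ge}d_0\sigma]-\iota(g)[\sigma]-T .
\]
If $n=1$, then $T=0$, $D[\sigma]=0$ and $[c_{ge}d_0\sigma]=\iota(ge)$, so \eqref{key} holds. If $n\geq2$, apply $h_g$ to \eqref{D}. The second term of \eqref{rule} contributes only for the product $[\sigma_{0,1}][\sigma_{1,n}]$, so
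\[
h_gD[\sigma]=T-[c_{ge}d_0\sigma].
\]
The sum of the last two displays is $-\iota(g)[\sigma]$. Since $\varepsilon[\sigma]=0$, this is \eqref{key}.
\end{proof}

\section{An algebraic model for the based loop space}

We first construct the comparison map, following the idea of \cite{Bro59}.

\begin{proposition}\label{map}
There is a natural map of dg algebras $\theta:A\to R$ with $\varepsilon_R\theta=\varepsilon_A$.
\end{proposition}
\begin{proof}
Let $A^{(n)}\subseteq A$ be the dg subalgebra generated by $sQ_1,\dots,sQ_n$. We define $\theta$ on $A^{(n)}$ by induction. For an edge $\sigma$, put
\[
\theta\langle\sigma\rangle=(\sigma,1)-(s_0b,1)\in R(X)_0 ,
\]
the difference between $\sigma$ and the constant edge, both viewed as Moore loops of length $1$. This is natural and vanishes on the degenerate edge. It defines $\theta$ on $A^{(1)}=A_0$, and $\varepsilon_R\theta=\varepsilon_A$. In positive degrees both sides of this equation will be zero.

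Let $n\geq2$, and suppose that $\theta$ is a natural dg algebra map on $A^{(n-1)}$. Since $D(sQ_n)\subseteq A^{(n-1)}$, we have a natural map $\theta D:sQ_n\to R_{n-2}$. It satisfies $\partial\theta D=\theta D^2=0$ and $\varepsilon_R\theta D=\varepsilon_AD=0$. By Lemma \ref{loops}, its values on a model are boundaries. By Lemmas \ref{proj} and \ref{am}(1), there is a natural map $\theta:sQ_n\to R_{n-1}$ with $\partial\theta=\theta D$. Extend it multiplicatively to $A^{(n)}$. The extension commutes with the differentials because it does so on generators.
\end{proof}

\begin{theorem}\label{equiv}
Every natural chain map $\theta:A\to R$ with $\varepsilon_R\theta=\varepsilon_A$ is a natural chain homotopy equivalence.
\end{theorem}
\begin{proof}
On a model, $\varepsilon_R$ and $\varepsilon_A$ are quasi-isomorphisms by Lemma \ref{loops} and Proposition \ref{cone}. Hence so are $\theta$ and $\rho_*\theta:A\to U$. The functors $A$ and $U$ are projective in each degree by Lemma \ref{proj}, so $\rho_*\theta$ is a natural chain homotopy equivalence by Lemma \ref{am}(2). Since $\rho_*$ is one too, so is $\theta$.
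\end{proof}

Proposition \ref{map} and Theorem \ref{equiv} together give the theorem of Rivera and Zeinalian.

\begin{corollary}\label{main}
Let $k$ be a commutative ring and $(X,b)$ a pointed path connected space. There is a natural map of dg algebras
\[
\theta:\Omega Q_{\Delta}(\Sing(X,b))\to S_*(\Omega^M_bX;k)
\]
which is a natural chain homotopy equivalence. In particular, the two dg algebras are weakly equivalent. \qed
\end{corollary}

Path connectedness played no role in the proof, since both sides depend only on the path component of $b$. Naturality also gives the following invariance property, which contains \cite[Proposition 8.3]{RZ18}.

\begin{corollary}
A pointed weak homotopy equivalence $f:(X,b)\to(X',b')$ induces a quasi-isomorphism $\Omega Q_{\Delta}(\Sing(X,b))\to\Omega Q_{\Delta}(\Sing(X',b'))$.
\end{corollary}
\begin{proof}
The map $f$ induces a weak homotopy equivalence of Moore loop spaces, so $R(f)$ is a quasi-isomorphism. Now use $\theta A(f)=R(f)\theta$ and Corollary \ref{main}.
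\end{proof}

\begin{remark}
The proof shows why the singular complex cannot be replaced by an arbitrary simplicial set with one vertex. Proposition \ref{cone} needs the cones $c_g\sigma$ to be simplices of the given simplicial set, and in particular it needs an edge in every class $g\in\pi$. The simplicial circle $\Delta^1/\partial\Delta^1$ lacks such edges. Its cobar construction is $k[t]$, whereas the loop space homology of the circle is $k[t,t^{-1}]$.
\end{remark}

\begin{thebibliography}{CHL21}

\bibitem[Ada56]{Ada56} J. F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem[Bro59]{Bro59} E. H. Brown, Jr., \emph{Twisted tensor products, I}, Ann. of Math. (2) \textbf{69} (1959), 223--246.

\bibitem[CHL21]{CHL21} J. Chuang, J. Holstein and A. Lazarev, \emph{Homotopy theory of monoids and derived localization}, J. Homotopy Relat. Struct. \textbf{16} (2021); arXiv:1810.00373.

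\bibitem[EM53]{EM53} S. Eilenberg and S. Mac Lane, \emph{Acyclic models}, Amer. J. Math. \textbf{75} (1953), 189--199.

\bibitem[HT10]{HT10} K. Hess and A. Tonks, \emph{The loop group and the cobar construction}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1861--1876.

\bibitem[MP94]{MP94} F. Morace and A. Prout\'e, \emph{Brown's natural twisting cochain and the Eilenberg--Mac Lane transformation}, J. Pure Appl. Algebra \textbf{97} (1994), 81--89.

\bibitem[Riv22]{Riv22} M. Rivera, \emph{Adams' cobar construction revisited}, Doc. Math. \textbf{27} (2022), 1213--1223.

\bibitem[RS19]{RS19} M. Rivera and S. Saneblidze, \emph{A combinatorial model for the path fibration}, J. Homotopy Relat. Struct. \textbf{14} (2019), 393--410.

\bibitem[RW25]{RW25} M. Rivera and Y. Wang, \emph{Comparing dg category models for path spaces via $A_\infty$-functors}, arXiv:2510.01080 (2025).

\bibitem[RZ18]{RZ18} M. Rivera and M. Zeinalian, \emph{Cubical rigidification, the cobar construction and the based loop space}, Algebr. Geom. Topol. \textbf{18} (2018), 3789--3820; arXiv:1612.04801.

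\end{thebibliography}

\end{document}
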